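\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\MK}{\overline{\mathrm{M}}_{\mathrm{K}}}

\title{An elementary approach to the K3 tails of Kunev surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

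\begin{abstract}
Lee, Scattone, and Schaffler proved that four kinds of K3 tails occur when the branch curve of a Kunev surface acquires a non-log canonical semi-quasihomogeneous singularity, and that they give three divisors and one stratum of codimension four in the KSBA compactification. We give short proofs of both results. The classification follows from the action of the covering group on the $2$-form of the tail and from the singularities of plane cubics. It needs neither Hodge theory nor the lists of Kerr--Laza and Iano-Fletcher, and semi-quasihomogeneity becomes a conclusion. The four stable limits are all obtained from the same five pluricanonical sections.
\end{abstract}

\maketitle

\section{Introduction}

A Kunev surface is a $(\mathbb{Z}/2\mathbb{Z})^2$-cover of the plane whose branch divisors are two cubics $C_1,C_2$ and a line $L$ in general position. These surfaces have $K^2=p_g=1$, and they first appeared as counterexamples to the infinitesimal Torelli theorem \cite{Kun77,Cat79,Tod80}. Their moduli space has dimension $12$. We write $\MK$ for its closure in the moduli space of stable surfaces of Koll\'ar, Shepherd-Barron, and Alexeev (KSBA) \cite{Kol23}.

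Degenerations in which $C_1+C_2$ has simple singularities were studied by Usui \cite{Usu89}, and those in which $\left(\PP^2,\frac12(C_1+C_2+L)\right)$ stays log canonical by Franciosi, Pardini, and Rollenske \cite{FPR17}. For worse singularities, a weighted blow up of the family can insert a K3 surface in the central fiber, called a \emph{K3 tail}. This is a two-dimensional version of the tails of Hassett \cite{Has00}, and it was used in \cite{GPSZ24} to construct boundary divisors for I-surfaces. The K3 tails of Kunev surfaces were determined by Lee, Scattone, and Schaffler \cite{LSS26}. The purpose of this paper is to give simpler proofs of their two main theorems.

The four cases are listed in Table~\ref{tbl}. A curve singularity is of \emph{type $\Sigma$} if, for the weights $(p,q)$ in the row of $\Sigma$, its initial form is square-free of degree $d_1+d_2$. The names are those of \cite{Arn76}, and the last column is the number of the family in \cite[Table~2]{IF00}; we use both only as labels. The integers $(a,b,n_1,n_2)$ equal $(p,q,d_1,d_2)$ if $d_1,d_2$ are even, and are twice these otherwise. In every row,
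\begin{equation}\label{eq:CY}
n_1+n_2=2(1+a+b).
\end{equation}

\begin{table}[h]
\centering
\caption{The four K3 tails $X_{n_1,n_2}\subseteq\PP(1,a,b,n_1/2,n_2/2)$.}
\label{tbl}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Sigma$&$(p,q)$&$(d_1,d_2)$&$(a,b)$&$(n_1,n_2)$&K3 tail&No.\\
\hline
$Z_{12}$&$(2,3)$&$(5,6)$&$(4,6)$&$(10,12)$&$X_{10,12}\subseteq\PP(1,4,6,5,6)$&42\\
$W_{15}$&$(2,3)$&$(6,6)$&$(2,3)$&$(6,6)$&$X_{6,6}\subseteq\PP(1,2,3,3,3)$&13\\
$Z_{15}$&$(1,2)$&$(3,4)$&$(2,4)$&$(6,8)$&$X_{6,8}\subseteq\PP(1,2,4,3,4)$&19\\
$N_{16}$&$(1,1)$&$(2,3)$&$(2,2)$&$(4,6)$&$X_{4,6}\subseteq\PP(1,2,2,2,3)$&8\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem~1.1]{LSS26}}]\label{thm:strata}
Each row of Table~\ref{tbl} gives an irreducible closed subset $D(\Sigma)$ of the boundary of $\MK$ with the following properties.
\begin{enumerate}
\item If $\Sigma\in\{Z_{12},W_{15},Z_{15}\}$, then $D(\Sigma)$ is a divisor. Its general member has two components, which meet along a $\PP^1$. One is an ADE K3 surface as in the table, and the other is a rational surface with only cyclic quotient singularities.
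\item $D(N_{16})$ has codimension $4$. Its general member is irreducible and non-normal, and its normalization is an ADE K3 surface $X_{4,6}\subseteq\PP(1,2,2,2,3)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{LSS26}}]\label{thm:tails}
Let $\tY$ be a K3 tail of a degeneration of Kunev surfaces, in the sense of Definition~\ref{def:tail}, lying over $\xi\in\PP^2$. Then $\xi$ is not on the limit line, the two limit cubics form a singularity of type $\Sigma\in\{Z_{12},W_{15},Z_{15},N_{16}\}$ at $\xi$, and $\tY$ is a weighted complete intersection as in the row of $\Sigma$ in Table~\ref{tbl}. All four cases occur.
\end{theorem}

Our definition is less restrictive than that of \cite{LSS26}. We do not assume that the singularity is semi-quasihomogeneous, that the branch curve has normal crossings elsewhere, or that the canonical class of the blow up is nef.

The proof of Theorem~\ref{thm:tails} in \cite{LSS26} applies semistable reduction and a Hodge-theoretic formula for $p_g$ to the family and to a quotient of it. It then eliminates twelve further candidates from the classification of Kerr and Laza \cite{KL25}, mostly by comparison with \cite[Table~2]{IF00}. We argue on the tail itself. The three involutions of the covering group have product $1$, so they cannot all change the sign of the $2$-form. Hence one of the three branch curves misses $\xi$. The Hurwitz formula bounds the weighted orders of the other two from below, and the only non-nodal double points of a reduced cubic are the cusp and the tacnode. This leaves the four rows of the table. The argument is in Section~\ref{sec:class}, which depends on Sections~\ref{sec:stable}--\ref{sec:N16} only for the assertion that the four cases occur.

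For Theorem~\ref{thm:strata} we use the families and the weighted blow ups of \cite{LSS26}, which are modeled on \cite{GPSZ24}. The splitting of an equation into its parts of high and low weight, and the pencil that proves rationality, also come from these papers. The simplification comes from working directly on the cover, where one pair of equations describes all four blow ups and five explicit sections define the stable model. This replaces the intersection computations, the basepoint-free theorem, and the separate analysis of each tail and gluing curve. The stratum $D(N_{16})$ was first found in \cite[Example~5.4]{FPR17}. The relation between fixed curves and the action on the $2$-form is classical \cite{Nik79}; see \cite{GP22} for related work on bidouble covers.

\section{Preliminaries}

We work over $\CC$, and $\Delta=\operatorname{Spec}\CC[[t]]$. The subscript $0$ denotes the scheme-theoretic central fiber of a family over $\Delta$. An \emph{ADE K3 surface} is a normal projective surface with ADE singularities, trivial canonical sheaf, and $H^1(\cO)=0$.

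\subsection{Kunev surfaces}

Let $G=\{1,g_1,g_2,g_3\}\cong(\mathbb{Z}/2\mathbb{Z})^2$. Let $C_1,C_2,C_3$ be plane curves of degrees $3,3,1$ with reduced sum, and let $f_1,f_2,f_3$ be their affine equations. The associated $G$-cover $S$ is the normalization of $\PP^2$ in the field obtained by adjoining $\sqrt{f_1f_3}$ and $\sqrt{f_2f_3}$. It is irreducible, and $g_i$ generates the inertia group over $C_i$. If the $C_i$ are smooth and their sum has normal crossings, then $S$ is smooth and is a Kunev surface. Thus $\MK$ is irreducible of dimension $9+9+2-8=12$.

Use coordinates $[x^2:y:z]$ on $\PP^2=\PP(1,2,2)$, and suppose that $C_3=L=\{x=0\}$ and $C_1\cap C_2\cap L=\emptyset$. Then $S$ is the complete intersection
\begin{equation}\label{eq:kunev}
u_i^2=x^6f_i(y/x^2,z/x^2),\qquad i=1,2,
\end{equation}
and it lies in the smooth locus of $\PP(1,2,2,3,3)$. In particular, $\omega_S=\cO_S(1)$ and $H^0(2K_S)=\langle x^2,y,z\rangle$.

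\subsection{Weighted blow ups}

The blow up of $\Aff^3_{t,y,z}$ with weights $(1,a,b)$ is the quotient of $\{(e,\tau,\alpha,\beta)\mid(\tau,\alpha,\beta)\neq0\}$ by $\CC^*$ acting with weights $(-1,1,a,b)$. It maps to $\Aff^3$ by
\begin{equation}\label{eq:blowup}
t=e\tau,\qquad y=e^a\alpha,\qquad z=e^b\beta.
\end{equation}
The exceptional divisor is $Y=\{e=0\}=\PP(1,a,b)$, and we set $T=\{e=\tau=0\}$. The action is free away from $e=\tau=0$, so the charts $\tau=1$, $\alpha=1$, $\beta=1$ map to the blow up by finite quotients that are \'etale in codimension one. If $(a,b)=(rp,rq)$ with $p,q$ coprime, then $Y\cong\PP(1,p,q)$, by an isomorphism that is the identity on the affine plane $\tau=1$.

\subsection{Results that we use}

Besides the theorems of Bertini and Tsen and the singularities of plane cubics, we use the following standard facts.

\begin{itemize}
\item[(A)] Stable surfaces have finite automorphism groups, and $\MK$ is projective. Let $\mathcal{V}\to\Delta$ be a flat projective family with $\mathcal{V}$ normal and with a Kunev surface as generic fiber. If $(\mathcal{V},V_0)$ is log canonical and $K_{\mathcal{V}}$ is relatively ample, then $V_0$ is stable and is the limit of the family in $\MK$ \cite[Chapters~2 and 8]{Kol23}.

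\item[(B)] If $\pi\colon V'\to V$ is a finite surjection of normal varieties and $K_{V'}+B'=\pi^*(K_V+B)$, then the log discrepancy of a divisor over $(V',B')$ is a positive multiple of that of the divisor below it over $(V,B)$ \cite[proof of Proposition~5.20]{KM98}.

\item[(C)] A pair is dlt if it has simple normal crossings outside a closed subset such that all divisors centered in that subset have positive log discrepancy. The log canonical centers of codimension $s$ of a dlt pair are the components of the intersections of $s$ boundary components of coefficient $1$, and they are normal \cite[Theorem~4.16]{Kol13}.

\item[(D)] If $(V,C)$ is a plt surface pair with $C$ reduced, then $V$ has only cyclic quotient singularities along $C$ \cite[Theorem~4.15]{KM98}.

\item[(E)] Let $V=X_{n_1,n_2}\subseteq\PP(a_0,\ldots,a_4)$ be a well-formed quasi-smooth surface. Then $\omega_V=\cO_V(n_1+n_2-\sum a_j)$ and $H^1(\cO_V)=0$, and $H^0(\cO_V(k))$ is the degree $k$ part of the coordinate ring \cite[Sections~6--7]{IF00}.
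\end{itemize}

\section{Stable degenerations of Kunev surfaces}\label{sec:stable}

\subsection{The one-parameter families}

Fix a row of Table~\ref{tbl}, and give $y,z$ the weights $a,b$. For $i=1,2$, let $f_i=\sum_{j+k\leq3}c_{ijk}y^jz^k$ be a general cubic polynomial. Let $f_i^-$, $h_i$, and $f_i^+$ be the sums of its terms of weight $\leq n_i$, $=n_i$, and $\geq n_i$, respectively. Following \cite[Section~4.1]{LSS26}, put
\[
f_{i,t}=\sum_{j+k\leq3}c_{ijk}\,t^{\max(0,\,n_i-aj-bk)}y^jz^k.
\]
Let $\cS\to\cX=\Delta\times\PP^2$ be given by \eqref{eq:kunev} with $f_{i,t}$ in place of $f_i$. Except for $W_{15}$, our $t$ is a square root of the parameter in \cite{LSS26}; this makes the fiber of the blow up reduced. Since $f_{i,1}=f_i$, the generic fiber is a Kunev surface. The equations are polynomial in $t$, so we may also regard $\cS$ as a variety over a neighborhood of $0\in\Aff^1$. The central fiber is branched along $L$ and the cubics $C_i=\{f_i^+=0\}$. Let $\xi=[1:0:0]$, and let $\zeta\in S_0$ be the point over it.

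\begin{lemma}\label{lem:general}
The following hold.
\begin{enumerate}
\item The polynomial $h_1h_2$ is square-free, so $C_1+C_2$ has type $\Sigma$ at $\xi$.
\item The affine curves $f_1^-=0$ and $f_2^-=0$ are smooth and transverse.
\item Away from $\xi$, the curves $C_1,C_2,L$ are smooth and have normal crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $h_1$ and $h_2$ are general elements of the following spaces, which gives (1):
\[
\begin{array}{llll}
Z_{12}\colon&\langle yz\rangle,\ \langle z^2,y^3\rangle;\qquad&W_{15}\colon&\langle z^2,y^3\rangle,\ \langle z^2,y^3\rangle;\\
Z_{15}\colon&\langle yz,y^3\rangle,\ \langle z^2,y^2z\rangle;\qquad&N_{16}\colon&\langle y^2,yz,z^2\rangle,\ \langle y^3,y^2z,yz^2,z^3\rangle.
\end{array}
\]
Parts (2) and (3) follow from Bertini's theorem. Indeed, $f_i^-$ has a constant term, and $f_i^+$ contains $y^3$ and $z^3$, with the single exception of $f_2^+$ for $Z_{15}$. In that case $C_2$ consists of the line $z=0$ and a conic moving in $\langle z,y^2,yz,z^2\rangle$. This system has no base point other than $\xi$, and the line meets the conic and $C_1$ only at $\xi$.
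\end{proof}

\subsection{The blow up and its components}

Let $\cX'\to\cX$ be the blow up of $(0,\xi)$ with weights $(1,a,b)$, and let $\cS'$ be the normalization of $\cX'$ in the function field of $\cS$. Denote by $\sigma\colon\cS'\to\cS$ the induced map, by $\tY$ its exceptional divisor, by $\tZ$ the strict transform of $S_0$, and by $\tT$ the curve $\tY\cap\tZ$.

\begin{proposition}\label{prop:blowup}
The following hold.
\begin{enumerate}
\item $S_0'=\tY+\tZ$, and $(\cS',S_0')$ is dlt. Moreover, $(\tZ,\tT)$ is plt and $K_{\cS'}|_{\tZ}=K_{\tZ}+\tT$.
\item $\tY$ is an ADE K3 surface as in Table~\ref{tbl}, and $\tT\cong\PP^1$.
\item $\tZ$ is rational.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the chart $x=1$, make the substitutions \eqref{eq:blowup} and $u_i=e^{n_i/2}w_i$. The equations of $\cS$ become
\begin{equation}\label{eq:W}
w_i^2=\sum_{j+k\leq3}c_{ijk}\,\tau^{\max(0,\,n_i-aj-bk)}\,e^{\max(0,\,aj+bk-n_i)}\alpha^j\beta^k,\qquad i=1,2.
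\end{equation}
Let $W$ be the scheme that they define in $\{(\tau,\alpha,\beta)\neq0\}$, and let $\CC^*$ act on $w_i$ with weight $n_i/2$. The right side of \eqref{eq:W} restricts to $h_i$ for $e=\tau=0$, to $f_i^-$ for $(e,\tau)=(0,1)$, and to $f_i^+$ for $(e,\tau)=(1,0)$. By the three parts of Lemma~\ref{lem:general}, the subschemes $\{e=\tau=0\}$, $\{e=0\neq\tau\}$, and $\{\tau=0\neq e\}$ of $W$ are smooth of the expected dimension. Hence $W$ is smooth and $e\tau=0$ is a simple normal crossing divisor on it. The quotient $W/\CC^*$ is normal, finite over $\cX'$, and birational to $\cS$. So it is the part of $\cS'$ over $x\neq0$, with $\tY=\{e=0\}$ and $\tZ=\{\tau=0\}$. Over $x=0$, the fiber $S_0$ is smooth.

Since $\gcd(a,b,n_1/2,n_2/2)=1$, nontrivial stabilizers occur only where $e=\tau=0$ and $\alpha\beta w_1w_2=0$. This gives finitely many points of $\tT$. Outside them, $(\cS',S_0')$ has simple normal crossings. At each of them it is the quotient of $(\Aff^3,\{e\tau=0\})$ by a cyclic group acting freely away from the origin. Now (1) follows from (B) and adjunction.

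(2) Setting $e=0$ in \eqref{eq:W} presents $\tY$ as a well-formed quasi-smooth complete intersection $X_{n_1,n_2}\subseteq\PP(1,a,b,n_1/2,n_2/2)$. By (E) and \eqref{eq:CY}, $\omega_{\tY}$ is trivial and $H^1(\cO_{\tY})=0$. Its singularities are Gorenstein quotient singularities, hence ADE. The curve $\tT=\{\tau=0\}$ is smooth and ample, hence connected. As $\tau$ is the only variable of degree one, Serre duality gives
\[
h^1(\cO_{\tT})=h^2(\cO_{\tY}(-1))-h^2(\cO_{\tY})=h^0(\cO_{\tY}(1))-1=0.
\]

(3) Write $f_i^+=q_i+k_i$, with $q_i$ a quadratic form and $k_i$ a cubic form. With $s=y/z$ and $v_i=u_i/z$, the equations of $S_0$ read $v_i^2=q_i(s,1)+z\,k_i(s,1)$. Eliminating $z$ gives the conic
\[
k_2v_1^2-k_1v_2^2=k_2q_1-k_1q_2
\]
over $\CC(s)$. Its three coefficients are nonzero, because $q_2\neq0$ and the coefficients of $z^3$ in $k_1,k_2$ are general. By Tsen's theorem the conic has a point, so $S_0$ is rational.
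\end{proof}

\subsection{The stable model}

\begin{proposition}\label{prop:model}
We have $K_{\cS'}=\sigma^*K_{\cS}-\tY$, and this divisor is semiample over $\Delta$. The associated contraction $\varphi\colon\cS'\to\cS''$ is finite on $\tY$, and $S_0''$ is the stable limit of $\cS$.
\end{proposition}

\begin{proof}
The form $dt\wedge dy\wedge dz/(u_1u_2)$ generates $\omega_{\cS}$ near $\zeta$. Its order along $\tY$ is $a+b-\frac12(n_1+n_2)=-1$, which proves the formula. Thus a polynomial of degree $m$ in $x,y,z$ over $\CC[t]$ that vanishes to order at least $m$ along $\tY$ is a section of $mK_{\cS'}$. In particular,
\begin{equation}\label{eq:five}
tx,\qquad x^{a-2}y,\qquad x^{b-2}z,\qquad y,\qquad z
\end{equation}
are sections of $mK_{\cS'}$ for $m=1,a,b,2,2$, respectively. The first three restrict to $\tau,\alpha,\beta$ on $\tY$. So they have no common zero there, and $K_{\cS'}|_{\tY}$ is ample. Outside $\tY$, the sections $tx,y,z$ have no common zero. This proves semiampleness. The map $\varphi$ is an isomorphism for $t\neq0$, and $K_{\cS'}+S_0'=\varphi^*(K_{\cS''}+S_0'')$. Hence $(\cS'',S_0'')$ is log canonical with ample canonical class, and (A) applies.
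\end{proof}

Let $U\subseteq\PP^9\times\PP^9$ be a dense open set of general pairs $f=([f_1],[f_2])$. Our families define a rational map $U\times\Aff^1\dashrightarrow\MK$, which is regular in codimension one because $\MK$ is projective. After shrinking $U$, it therefore restricts to a morphism $\mu\colon U\times\{0\}\to\MK$, and $\mu(f)$ is the class of $S_0''$.

\begin{definition}
The stratum $D(\Sigma)$ is the closure of the image of $\mu$. It is irreducible.
\end{definition}

\section{The boundary divisors associated to \texorpdfstring{$Z_{12}$, $W_{15}$, $Z_{15}$}{Z12, W15, Z15}}\label{sec:div}

In this section $\Sigma\neq N_{16}$, so that $b>2$. The next two propositions prove Theorem~\ref{thm:strata}(1). We write $\tY'',\tZ'',\tT''$ for the images of $\tY,\tZ,\tT$ under $\varphi$.

\begin{proposition}\label{prop:geometry}
The components of $S_0''$ are $\tY''\cong\tY$ and $\tZ''$, and they meet along $\tT''\cong\PP^1$. The surface $\tZ''$ is rational and has only cyclic quotient singularities.
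\end{proposition}

\begin{proof}
Let $\Gamma$ be a curve contracted by $\varphi$. It lies in $\tZ$ and not in $\tY$. It meets $\tY$, because $\Gamma\cdot\tY=\Gamma\cdot\sigma^*K_{\cS}>0$. If $z$ did not vanish identically on $\Gamma$, then the functions $y/z$ and $(x^{b-2}z)^2/z^b=(x^2/z)^{b-2}$ would be constant on $\Gamma$, by \eqref{eq:five}. This is impossible, since the image of $\Gamma$ in $\PP^2$ is a curve. So $\varphi$ contracts only finitely many curves, all of which meet $\tT$ and differ from it.

By (C), the log canonical centers of $(\cS',S_0')$ are $\tY,\tZ,\tT$. The crepant map $\varphi$ is an isomorphism at their generic points, and it is an isomorphism outside a finite subset of $\cS''$. Hence $(\cS'',S_0'')$ is dlt. As the fibers of $\varphi$ are connected, $\tY''\cap\tZ''=\tT''$. By (C) again, $\tY'',\tZ'',\tT''$ are normal. The finite birational maps $\tY\to\tY''$ and $\tT\to\tT''$ are therefore isomorphisms.

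The surface $\tZ''$ is birational to $\tZ$, and $\tZ''\setminus\tT''$ is an open subset of the smooth surface $S_0\setminus\{\zeta\}$. Finally, $K_{\tZ}+\tT=K_{\cS'}|_{\tZ}$ is pulled back from $\tZ''$, so $(\tZ,\tT)\to(\tZ'',\tT'')$ is crepant. Thus $(\tZ'',\tT'')$ is plt, and we conclude by (D).
\end{proof}

\begin{proposition}\label{prop:dim}
$D(\Sigma)$ is a boundary divisor.
\end{proposition}

\begin{proof}
The general member of $D(\Sigma)$ is reducible, so $D(\Sigma)$ lies in the boundary and has dimension at most $11$. Since $\dim U=18$, it suffices to show that the fibers of $\mu$ have dimension at most $7$. By (A), a stable surface carries only finitely many $G$-actions. So we may consider only those $f'\in U$ whose limit admits a $G$-equivariant isomorphism $\psi$ with the limit of a fixed $f$. Such a $\psi$ respects the two components and the double curve.

\emph{The rational component.} We have $K_{\tZ}+\tT=\sigma^*K_{S_0}-\tT$. The sections $x^2,y,z$ of $2K_{S_0}$ vanish along $\tT$ to orders $0,a,b$. Hence
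\[
H^0\bigl(\tZ'',2(K_{\tZ''}+\tT'')\bigr)=H^0\bigl(\tZ,2(K_{\tZ}+\tT)\bigr)=\langle y,z\rangle.
\]
Moreover, $x^2$ is a rational section of this sheaf on $\tZ''$ with divisor $2R-2\tT''$, where $R$ is the closure of the one-dimensional fixed locus of $g_3$ in $\tZ''\setminus\tT''$. So $\psi$ preserves both $\langle y,z\rangle$ and $\langle x^2\rangle$. It therefore covers a linear substitution in the affine coordinates $y,z$, which identifies the branch cubics. This substitution preserves the line $z=0$, the tangent cone of $C_2$ at $\xi$. Consequently, $([f_1'^+],[f_2'^+])$ lies in a single orbit of the three-dimensional group of triangular matrices.

\emph{The K3 component.} It remains to show that the $f'$ with prescribed $([f_1'^+],[f_2'^+])$ form a set of dimension at most $4$. We may assume that $f$ is one of them. Then $[h_i']=[h_i]$, and $f'$ is determined by $([f_1'^-],[f_2'^-])$. The map $\psi$ induces an automorphism of $Y=\tY/G\cong\PP(1,p,q)$ that preserves $T$ and identifies the curves $f_i^-=0$ and $f_i'^-=0$. It permutes the points of $T\cong\PP^1$ at which $h_1h_2=0$ or $Y$ is singular. There are $3,4,4$ such points for $Z_{12},W_{15},Z_{15}$, respectively, so its restriction to $T$ belongs to a finite set. The automorphisms of $Y$ that fix $T$ pointwise are given on the plane $\tau=1$ by
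\[
(\alpha,\beta)\mapsto(\lambda^p\alpha+c_0,\ \lambda^q\beta+c_1\alpha+c_2).
\]
They form a group of dimension $4$, as required.
\end{proof}

\section{The boundary stratum associated to \texorpdfstring{$N_{16}$}{N16}}\label{sec:N16}

\begin{proof}[Proof of Theorem~\ref{thm:strata}(2)]
Here $a=b=2$, so the sections \eqref{eq:five} reduce to $s:=tx$, $y$, $z$. Therefore $\cS''$ is the normalization of $\Delta\times\PP(1,2,2)$, with coordinates $[s:y:z]$, in the function field of $\cS$. Let $Q$ and $F$ be the homogenizations of the quadratic polynomial $f_1^-$ and of $f_2$, and let $k_1$ be the cubic part of $f_1$. With $w=tu_1$, the equations of $\cS$ become
\[
w^2=s^2Q(s^2,y,z)+t^2k_1(y,z),\qquad u_2^2=F(s^2,y,z).
\]
This complete intersection in $\Delta\times\PP(1,2,2,3,3)$ is finite over $\Delta\times\PP(1,2,2)$. It is normal, being Cohen--Macaulay with smooth generic fiber and generically reduced central fiber. So it is $\cS''$, and
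\[
S_0''=\{w^2=s^2Q(s^2,y,z),\ u_2^2=F(s^2,y,z)\}.
\]
The map $[\tau:\alpha:\beta:w_1:w_2]\mapsto[\tau:\alpha:\beta:\tau w_1:w_2]$ is a finite surjection $\tY\to S_0''$. It is an isomorphism over $s\neq0$ and is generically two-to-one over $s=0$. Hence $S_0''$ is irreducible and non-normal, with normalization $\tY$.

The surface $S_0''$ depends only on the conic $Q=0$, the cubic $F=0$, and the line $s=0$, up to projective equivalence. Conversely, together with its $G$-action it determines them: the line is the image of the non-normal locus in $S_0''/G=\PP^2$, and the other two are the remaining branch curves. By (A), and since a smooth cubic has finite stabilizer, $\dim D(N_{16})=5+9+2-8=8$.
\end{proof}

\section{Classification of K3 tails}\label{sec:class}

\begin{definition}\label{def:tail}
Let $\mathcal{C}_1,\mathcal{C}_2,\mathcal{C}_3\subseteq\cX=\Delta\times\PP^2$ be families of curves of degrees $3,3,1$ whose $G$-cover $\cS$ has a Kunev surface as generic fiber. Suppose that their central fibers $C_1,C_2,C_3$ have reduced sum. Let $\cX'\to\cX$ be a weighted blow up of a point $(0,\xi)$, with arbitrary weights in local coordinates $t,y,z$. Let $\pi\colon\cS'\to\cX'$ be the normalization in the function field of $\cS$. The exceptional divisor $\tY$ of $\cS'\to\cS$ is a \emph{K3 tail} if
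\begin{itemize}
\item[(i)] $(\cS',S_0')$ is dlt, and
\item[(ii)] $\tY$ is an ADE K3 surface.
\end{itemize}
\end{definition}

\begin{remark}
This includes the K3 tails of \cite[Definition~7.1]{LSS26}. There $\cS'$ is required to be a semistable minimal model in the sense of \cite[Theorem~7.9]{KM98}, which means in particular that (i) holds. It is presented as a blow up of the point of $\cS$ over $\xi$, with a map to $\cX'$. The pullback of $-Y$ is then a positive multiple of the relatively ample divisor $-\tY$. So the map to $\cX'$ is finite, and $\cS'$ is the normalization above.
\end{remark}

The only input about plane curves is the following lemma.

\begin{lemma}\label{lem:cubics}
Let $C,C'$ be plane curves of degree at most $3$ with reduced sum. Give local coordinates $y,z$ at a point $\xi$ coprime weights $p\leq q$. Let $h,h'$ be the initial forms of $C,C'$, of weighted degrees $d\leq d'$. Suppose that $hh'$ is square-free, that $d+d'>2(p+q)$, and that $d,d'$ are not both odd. Then $(p,q;d,d')$ is one of
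\[
(2,3;5,6),\qquad(2,3;6,6),\qquad(1,2;3,4),\qquad(1,1;2,3),
\]
and both curves are singular at $\xi$.
\end{lemma}

\begin{proof}
If $p=q=1$, then $d'\leq3$ and $d+d'\geq5$, so $(d,d')=(2,3)$.

Let $p<q$. At $\xi$, either $C'$ has multiplicity at most $2$ or it consists of three distinct lines. So its equation contains a monomial of degree at most $2$, or one of $y^3,y^2z$. It follows that
\[
p+q<d'\leq\max(2q,\,2p+q)<p+2q.
\]
Since $y^2\nmid h'$, the form $h'$ contains a monomial $z^j$ or $yz^j$. The only such monomial with weight in this range is $z^2$, so $d'=2q$. Completing the square turns the square-free form $h'$ into $z^2+y^m$, with $m=2q/p>2$. Thus $C'$ has an $A_{m-1}$ singularity. On a curve of degree at most $3$, this is either a cusp, with $(p,q)=(2,3)$, or a tacnode, with $(p,q)=(1,2)$. In the second case, $C'$ is a conic together with its tangent line at $\xi$, whose direction is $z=0$.

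In both cases $q=p+1$, so $2p<d\leq2q$ gives $d\in\{2q-1,2q\}$. If $(p,q;d,d')=(1,2;4,4)$, then the argument above applies to $C$ too, and both curves contain the same line. This is excluded. Finally, $d>q$ in all four cases, so neither equation has a linear term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
The four cases occur by Lemma~\ref{lem:general} and Proposition~\ref{prop:blowup}. Those families are also semistable minimal models, by Proposition~\ref{prop:model}.

Conversely, let $\tY$ be a K3 tail. By (i), $S_0'$ is reduced. Hence $t$ has weight $1$, and $\pi$ is unramified at the generic point of $Y$. Write the weights as $(1,rp,rq)$ with $p\leq q$ coprime, and use the coordinates \eqref{eq:blowup}. Let $\Phi_i(e,\tau,\alpha,\beta)$ be the pullback of a local equation $f_i$ of $\mathcal{C}_i$, divided by the largest possible power $e^{\nu_i}$. Set
\[
\phi_i=\Phi_i(0,1,\alpha,\beta),\qquad h_i=\Phi_i(0,0,\alpha,\beta).
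\]

\medskip
\noindent\textbf{Step 1:} \emph{$h_1h_2h_3$ is nonzero and square-free.} Suppose not. Then its restriction to $\alpha=1$ or to $\beta=1$ has a multiple zero; say it is at $(\alpha,\beta)=(1,\beta_0)$. Let $\mathcal{B}'$ be the strict transform of $\mathcal{C}_1+\mathcal{C}_2+\mathcal{C}_3$. On the chart $\alpha=1$, with coordinates $e,\tau,s=\beta-\beta_0$, the boundary $X_0'+\frac12\mathcal{B}'$ becomes
\[
\{e\tau=0\}+\tfrac12\{\Phi_1\Phi_2\Phi_3=0\},\qquad\text{where }\Phi_1\Phi_2\Phi_3\in(e,\tau,s^2).
\]
The blow up of $(e,\tau,s)$ with weights $(2,2,1)$ has log discrepancy at most $5-4-1=0$. Since $K_{\cS'}+S_0'=\pi^*(K_{\cX'}+X_0'+\frac12\mathcal{B}')$, (B) shows that a closed point is a log canonical center of $(\cS',S_0')$. But $S_0'$ has only two components, which contradicts (C).

It follows that $h_i$ is the initial form of $C_i$ at $\xi$ and also the top-degree part of $\phi_i$. Let $d_i$ be its degree for the weights $(p,q)$. Then $\phi_1\phi_2\phi_3$ is square-free, and $\phi_i$ has a pole of order $d_i$ along $T\subseteq Y\cong\PP(1,p,q)$. As $\pi$ is unramified along $Y$, the integers $\nu_i+\nu_3$ are even. The functions $f_if_3/t^{\nu_i+\nu_3}$ restrict to $\phi_i\phi_3$ on $Y$. So $\tY\to Y$ is the normal $G$-cover with function field
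\begin{equation}\label{eq:field}
\CC(\tY)=\CC(\alpha,\beta)\bigl(\sqrt{\phi_1\phi_3},\sqrt{\phi_2\phi_3}\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{some $d_i$ is zero.} If $d_i>0$, then $g_i$ fixes pointwise the curve of $\tY$ over $\phi_i=0$. At a general point of this curve $g_i$ is a reflection, so it multiplies the nowhere vanishing $2$-form of $\tY$ by $-1$. This cannot hold for all three $i$, because $g_1g_2g_3=1$.

\medskip
\noindent\textbf{Step 3:} \emph{the weights.} Let $d\leq d'$ be the other two degrees. By \eqref{eq:field}, the branch divisor of $\tY\to Y$ consists of the curves $\phi_i=0$ and of $\epsilon T$, where $\epsilon=0$ if $d,d'$ are both even and $\epsilon=1$ otherwise. Since $K_{\tY}=0$, the Hurwitz formula gives
\[
d+d'+\epsilon=2(1+p+q).
\]
Hence $d+d'>2(p+q)$, and $d,d'$ are not both odd. By Lemma~\ref{lem:cubics}, the two corresponding curves are singular, so they are the cubics. Thus $d_3=0$, that is, $\xi\notin C_3$. Moreover, after possibly exchanging the cubics, $(p,q;d_1,d_2)$ is a row of Table~\ref{tbl}. By Step~1, $C_1+C_2$ has the corresponding type $\Sigma$ at $\xi$.

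\medskip
\noindent\textbf{Step 4:} \emph{the equations.} Take $a,b,n_1,n_2$ from this row, and consider
\[
V=\{w_i^2=\tau^{n_i}\phi_i(\alpha/\tau^a,\beta/\tau^b),\ i=1,2\}\subseteq\PP(1,a,b,n_1/2,n_2/2).
\]
The product of the two right sides is square-free, since it restricts to $h_1h_2$ for $\tau=0$. So the affine cone over $V$ is a complete intersection that is smooth in codimension one, and $V$ is normal. It is finite over $\PP(1,a,b)\cong Y$, and its function field is \eqref{eq:field} because $\phi_3$ is constant. Therefore $V\cong\tY$.
\end{proof}

\end{document}
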